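\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{para}{}[section]

\newcommand{\too}{\longrightarrow}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fp}{\mathbb{F}_{p}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Clin}{C_{\mathrm{lin}}}
\newcommand{\Ccom}{C_{\mathrm{com}}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\El}{E}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\cw}{cw}
\DeclareMathOperator{\Kt}{K}

\begin{document}

\title[On the commutator width of division algebras]
{On the commutator width of division algebras over $p$-special fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

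\subjclass[2020]{Primary: 16K20; Secondary: 20F12, 19B99, 19C99, 14C17}
\keywords{Division algebras, commutator width, zero-cycles, transvections, Dickson invariants}


\begin{abstract}
Let~$F$ be a field whose finite extensions all have degree a power of a prime~$p$, and let~$D$
be a central division algebra of degree~$p^{k}$ over~$F$. We prove that every element of the
commutator subgroup of~$D^{\times}$ is a product of~$k$ commutators, and that this bound is
attained for all~$p$ and~$k$. Over an arbitrary field it follows that the equation expressing an
element of the commutator subgroup as a product of $\lfloor\log_{2}\deg D\rfloor$ commutators has a
zero-cycle of degree one. The same method gives a logarithmic version of the Bass-Tate lemma
on~$\Kt_{2}$ of a finite field extension.
\end{abstract}

\maketitle

\section{Introduction}
\label{IntroSect}

\noindent
Let~$D$ be a central division algebra of finite degree over a field~$F$. The {\it commutator width}
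$\cw (D)$ is the least number~$g$, or~$\infty$ if there is none, such that every element~$x$ of the
commutator subgroup $[D^{\times},D^{\times}]$ can be written as
\begin{equation}
\label{MainEq}
x\, =\, [a_{1},b_{1}]\cdots [a_{g},b_{g}]\, ,\qquad a_{i},b_{i}\in D^{\times}\, .
\end{equation}
Which elements of~$D$ are products of commutators is the subject of reduced $K$-theory. They have
reduced norm one, and Platonov~\cite{Pl76} showed that this condition is not sufficient. We refer
to~\cite{DK80} and~\cite{Dr83} for this theory and its history. The companion question is how
many commutators are needed.

\smallbreak

This number is difficult to determine. For a quaternion algebra one commutator is enough, by
Hilbert's Theorem~90 and the Skolem-Noether theorem. In higher degree this fails,
see Kursov~\cite{Ku82}. The additive problem is much more rigid, since the corresponding equation is
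linear in the~$b_{i}$: an element of reduced trace zero is a sum of two additive commutators by
Amitsur and Rowen~\cite{AR94}, and Jang~\cite{Ja26} has recently shown that two can be necessary.

\medbreak

In this article we determine the largest commutator width in each degree, one prime
at a time. As usual in the theory of division algebras this means that we allow field extensions of
degree prime to a given prime~$p$, or equivalently that we work over a {\it $p$-special} field, that is,
a field whose finite extensions all have degree a power of~$p$. The degree of a central division algebra
over such a field is a power of~$p$.

\medbreak

\noindent
{\bf Theorem.}
{\it
Let~$D$ be a central division algebra of degree~$p^{k}$ over a $p$-special field of any
characteristic. Then
$$
\cw (D)\,\leq\, k\, .
$$
For every prime~$p$ and every $k\geq 1$ there is such an algebra with $\cw (D)=k$.
}

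\medbreak

\noindent
For a division algebra of degree~$n>1$ over an arbitrary field we deduce that~$x$ lies in
$[D^{\times},D^{\times}]$ if and only if the variety defined by~(\ref{MainEq}) has a zero-cycle of
degree one, where $g\leq\log_{2}n$ is the largest exponent in the prime factorization of~$n$.
Our method does not turn this zero-cycle into a rational point. So we do not claim a logarithmic
bound for~$\cw (D)$ over fields which are not $p$-special.

\smallbreak

The upper bound comes from the invariant theory of a finite reflection group. Since~$D$ has no zero
divisors, intersection numbers modulo~$p$ make sense on the variety of solutions of~(\ref{MainEq}),
taken up to scalars, although this variety is not complete. We consider the polynomials in the~$2g$
hyperplane classes all of whose intersection numbers vanish. They form an ideal on which the
group~$\Sp_{2g}(\Fp)$ acts. This group is generated by transvections, and it suffices to study one of them.
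The result is that an element of the ideal which survives on a Lagrangian subspace has degree at least
that of the $p^{k}$-th power of a Dickson invariant. This degree grows exponentially with~$g$.
For $g>k$ it is large enough to force a solution of~(\ref{MainEq}) in which~$b_{1}$ is a scalar.

\smallbreak

The argument applies to commutative division algebras too. In the last section we use it to show that
for a field extension $E\supset F$ of degree $p^{k}>1$, with~$F$ a $p$-special field, every element
of~$\Kt_{2}(E)$ is a sum of $k-1$ symbols modulo the symbols with an entry in~$F$. For $k=1$ this is a
lemma of Bass and Tate~\cite[Chap.\ I, \S 5]{BT73}.

\medbreak

The closest earlier results on products of commutators concern matrices over~$D$. Kursov,
Egorchenkova and Gordeev~\cite{EG18}, and Gvozdevsky~\cite{Gv20} estimate commutator lengths
in~$\GL_{m}(D)$ in terms of~$\cw (D)$; see the introduction of~\cite{Gv20} for an account. These results take
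$\cw (D)$ as given, and our theorem supplies a bound for it.

\smallbreak

Several of our tools are borrowed. Counting points modulo~$p$ on varieties whose boundary has no
rational point is the method of Rost's chain lemma, see~\cite{HW09}. The substitution
$a_{1}\mapsto a_{1}u$, with~$u$ centralizing~$b_{1}$, is an algebraic form of Goldman's twist
flows~\cite{Go86}. Ideals which are stable under the divided difference operators of a reflection group were
studied by Demazure~\cite{De73} and by Kac and Peterson~\cite{KP85}. The algebras which attain the
bound are series versions of the generic abelian crossed products of Amitsur and Saltman~\cite{AS78}, and
we analyze their commutators through leading terms, as Platonov does in~\cite{Pl76}.

\medbreak

Section~\ref{PrelimSect} collects what we need from intersection theory and invariant theory.
In Section~\ref{TwistSect} we prove a degeneration theorem for sets of tuples which are stable under
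twisting. The main theorem and its consequence over arbitrary fields are proven in
Section~\ref{WidthSect}, and Section~\ref{K2Sect} treats~$\Kt_{2}$.

\bigbreak

\begin{para}
\label{NotationsSubSect}
{\bf Notations.}
We write $[a,b]=aba^{-1}b^{-1}$, and~$p$ always denotes a prime. Closed subsets of a scheme carry their
reduced structure. For a scheme~$Y$ of finite type over a field, $\Ch (Y)$ is the direct sum of its Chow
groups modulo~$p$. The projective space~$\PP (V)$ parametrizes the lines in the vector space~$V$.

\smallbreak

Every field~$F$ has an algebraic extension~$F^{(p)}$ which is $p$-special and is a union of finite extensions
of degree prime to~$p$, see~\cite[\S 101]{EKM08}. We call it a {\it $p$-special closure} of~$F$.
\end{para}

\goodbreak
\section{Preliminaries: Intersection numbers, words and transvections}
\label{PrelimSect}

\noindent
In this and the next section~$F$ is a $p$-special field and~$D$ is a division algebra over~$F$ of finite
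dimension $N\geq 2$. We do not assume that~$D$ is central.

\begin{para}
\label{DegreeSubSect}
{\bf The degree map.}
Let~$G$ be the algebraic group of units of~$D$ modulo scalars. It is an open subscheme of
$\PP (D)\simeq\PP^{N-1}$, and since~$D$ is a division algebra we have
$$
G(F)\, =\, D^{\times}/F^{\times}\, =\,\PP (D)(F)\, .
$$
Hence the complement of~$G^{r}$ in~$\PP (D)^{r}$ has no rational point. As~$F$ is $p$-special, all its
closed points have degree divisible by~$p$. By the localization sequence~\cite[Prop.\ 1.8]{Fu98} the degree
of zero-cycles modulo~$p$ is therefore well defined on~$\Ch (G^{r})$. For every closed subset
$Y\subseteq G^{r}$ we get by push-forward a homomorphism
$$
\deg\, :\;\Ch (Y)\,\too\,\Fp\, ,
$$
which we take to be zero on cycles of positive dimension. It vanishes if $Y(F)=\emptyset$, and it is
compatible with isomorphisms between such closed subsets.

\smallbreak

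Let~$h_{i}$ be the first Chern class of the pull-back of~$\OO (1)$ from the $i$th factor of~$G^{r}$. The
ring $\Fp [h_{1},\ldots ,h_{r}]$ acts on~$\Ch (Y)$, and we set
$$
I(Y)\, :=\;\big\{\, f\in\Fp [h_{1},\ldots ,h_{r}]\;\big|\;\deg (f\cap z)=0\mbox{ for all }z\in\Ch (Y)\,\big\}\, .
$$
This is a homogeneous ideal.

\smallbreak

On $Y\times G$ we denote the hyperplane class of the last factor by~$\eta$. The class $\eta^{j}\cap [G]$
has positive dimension for $j<N-1$, is the class of a rational point for $j=N-1$, and is zero for $j\geq N$.
So for $f\in\Fp [h_{1},\ldots ,h_{r}]$ and $z\in\Ch (Y)$ we have
\begin{equation}
\label{FubiniEq}
\deg\big(\, f\eta^{j}\cap (z\times [G])\,\big)\; =\;
\left\{
\begin{array}{ll}
\deg (f\cap z) & \mbox{if $j=N-1$,}\\[1mm]
0 & \mbox{otherwise.}
\end{array}
\right.
\end{equation}
\end{para}

\begin{para}
\label{SupportSubSect}
{\bf Supports.}
A class in~$\Ch (Y)$ is {\it supported} on a closed subset $Y_{0}\subseteq Y$ if it lies in the image
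of~$\Ch (Y_{0})$. We use the following three facts from Fulton's
book~\cite[\S 14.1, \S 8.1 and Thm.\ 14.4]{Fu98}.

\smallbreak

\begin{itemize}
\item[{\bf (S1)}]
If~$m$ sections of a line bundle~$\mathcal{L}$ on~$Y$ have common zero set~$Y_{0}$, then
$c_{1}(\mathcal{L})^{m}\cap z$ is supported on~$Y_{0}$ for all $z\in\Ch (Y)$.

\smallbreak

\item[{\bf (S2)}]
Let $\psi:Y\too X$ be a morphism to a smooth variety, and let~$\kappa$ be a polynomial in first Chern classes
of line bundles on~$X$. If $\kappa\cap [X]$ is supported on $C\subseteq X$, then
$\psi^{\ast}(\kappa)\cap z$ is supported on~$\psi^{-1}(C)$ for all $z\in\Ch (Y)$.

\smallbreak

\item[{\bf (S3)}]
Let $\mathcal{V}\too\mathcal{W}$ be a morphism of vector bundles of ranks~$2$ and $m\geq 1$ on a
variety~$X$. Then $c_{m-1}(\mathcal{W}-\mathcal{V})\cap [X]$ is supported on the set where this morphism
has rank at most one.
\end{itemize}
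\end{para}

\begin{para}
\label{WordsSubSect}
{\bf Words.}
Fix $g\geq 1$. Let~$\Phi$ be the free group on $A_{1},B_{1},\ldots ,A_{g},B_{g}$, and let
$\Aut (\Phi ,w)$ be the group of automorphisms of~$\Phi$ which fix the word
$$
w\, :=\; [A_{1},B_{1}]\cdots [A_{g},B_{g}]\, .
$$
We denote by $\alpha_{i},\beta_{i}$ the images of $A_{i},B_{i}$ in $H:=\Phi^{\mathrm{ab}}\otimes\Fp$, and
give~$H$ the alternating form for which they are a symplectic basis. The image of $\Aut (\Phi ,w)$
in~$\GL (H)$ is the symplectic group~$\Sp (H)$. Indeed, an automorphism which fixes~$w$ fixes its image
$\sum A_{i}\wedge B_{i}$ in $[\Phi ,\Phi ]/[\Phi ,[\Phi ,\Phi ]]=\Lambda^{2}\Phi^{\mathrm{ab}}$. Conversely,
the mapping class group of a surface of genus~$g$ with one boundary component acts on~$\Phi$ fixing~$w$.
It maps onto~$\Sp_{2g}(\Z)$, see~\cite[Chap.\ 6]{FM12}, and hence onto~$\Sp_{2g}(\Fp)$.

\smallbreak

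We identify a point $\rho=(a_{1},b_{1},\ldots ,a_{g},b_{g})$ of~$G^{2g}$ with the homomorphism from~$\Phi$ given by
$A_{i}\mapsto a_{i}$, $B_{i}\mapsto b_{i}$. We use~$\alpha_{i}$ and~$\beta_{i}$ also as names for the
hyperplane classes of the coordinates~$a_{i}$ and~$b_{i}$. The polynomial ring of
Section~\ref{DegreeSubSect} is then the symmetric algebra
$$
S\, :=\;\Fp [\alpha_{1},\beta_{1},\ldots ,\alpha_{g},\beta_{g}]
$$
of~$H$. We write~$S_{+}$ for the ideal generated by~$H$.

\smallbreak

The multiplication of~$D$ identifies the pull-back of~$\OO (-1)$ along the group law of~$G$ with
$\OO (-1)\boxtimes\OO (-1)$. So the hyperplane class of a product is the sum of the hyperplane classes of the
factors. In particular, for $\gamma\in\Phi$ the word map $\ev_{\gamma}:G^{2g}\too G$,
$\rho\mapsto\rho (\gamma)$, pulls back the hyperplane class to the image of~$\gamma$ in~$H$. It follows
that for $\theta\in\Aut (\Phi ,w)$ pull-back along the automorphism $\rho\mapsto\rho\circ\theta$ of~$G^{2g}$
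acts on~$S$ through the image of~$\theta$ in~$\Sp (H)$.
\end{para}

\begin{para}
\label{TransvSubSect}
{\bf Transvections and Dickson invariants.}
For $f\in S$ we define polynomials $f_{m}\in S$ by the expansion
$$
f(\alpha_{1}+\eta ,\beta_{1},\alpha_{2},\ldots ,\beta_{g})\, =\,\sum_{m\geq 0}f_{m}\,\eta^{m}\, .
$$
Let $\tau\in\Sp (H)$ be the transvection which maps~$\alpha_{1}$ to $\alpha_{1}+\beta_{1}$ and fixes the
other basis vectors. Then
\begin{equation}
\label{TauEq}
\tau (f)-f\, =\,\sum_{m\geq 1}\beta_{1}^{m}f_{m}\, .
\end{equation}
The group~$\Sp (H)$ is generated by its transvections, and each of these is a power of a conjugate
of~$\tau$. So no proper normal subgroup of~$\Sp (H)$ contains~$\tau$.

\smallbreak

We also need Dickson's theorem~\cite{Di11}: the invariants of~$\GL_{g}(\Fp)$ in
$\Fp [\alpha_{1},\ldots ,\alpha_{g}]$ form a polynomial ring on homogeneous generators of degrees
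$p^{g}-p^{i}$, $0\leq i<g$. In particular a non constant invariant has degree at least $p^{g}-p^{g-1}$.
\end{para}

\begin{para}
\label{IdealProp}
{\bf Proposition.}
{\it
Let $e\geq 2$ be an integer and~$q$ the smallest power of~$p$ with $q\geq e$. Let $I\neq S$ be a
homogeneous $\Sp (H)$-stable ideal of~$S$, such that for all $f\in I$

\smallbreak

\begin{itemize}
\item[(a)]
$\tau (f)-f\in S_{+}I$; and

\smallbreak

\item[(b)]
$f_{m}\in I+\beta_{1}S$ for $0<m<e$.
\end{itemize}

\smallbreak

\noindent
Then $\beta_{1}^{j}\notin I$ for all $j<q\,(p^{g}-p^{g-1})$.
}

\begin{proof}
Let $R:=S/(\beta_{1},\ldots ,\beta_{g})=\Fp [\alpha_{1},\ldots ,\alpha_{g}]$. We denote the quotient map by
a bar and the image of~$I$ by~$J$. If~$\beta_{1}^{j}$ is in~$I$ then so is~$\alpha_{1}^{j}$, because~$\Sp (H)$
is transitive on the non zero vectors of~$H$. Hence it is enough to show that every non zero homogeneous
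element of~$J$ has degree at least $q\,(p^{g}-p^{g-1})$.

\smallbreak

Let $f\in I$ be homogeneous of the least degree~$d$ for which $\bar{f}\neq 0$. We have $d>0$ since $I\neq S$.

\smallbreak

By~(a) the kernel of the action of~$\Sp (H)$ on~$I/S_{+}I$ contains~$\tau$, and so this action is trivial.
We embed~$\GL_{g}(\Fp)$ in~$\Sp (H)$ by letting it act in the standard way on the span of the~$\alpha_{i}$,
and contragrediently on the span of the~$\beta_{i}$. For $\sigma\in\GL_{g}(\Fp)$ the difference
$\sigma (\bar{f})-\bar{f}$ then lies in the degree~$d$ part of~$\bar{S}_{+}J$, which is zero by the choice
of~$d$. Thus~$\bar{f}$ is invariant under~$\GL_{g}(\Fp)$.

\smallbreak

By~(b) the polynomial~$\bar{f}_{m}$ lies in~$J$ for $0<m<e$. It has degree $d-m$, and so it is zero. Suppose
that~$\bar{f}$ has a monomial in which the exponent~$r$ of~$\alpha_{1}$ is not divisible by~$q$. Let~$m$ be the
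largest power of~$p$ dividing~$r$. Then $m<e$ and $\binom{r}{m}\not\equiv 0$ modulo~$p$, which gives
$\bar{f}_{m}\neq 0$, a contradiction. So all exponents of~$\alpha_{1}$ in~$\bar{f}$ are divisible by~$q$.
The same holds for the other variables since~$\bar{f}$ is symmetric.

\smallbreak

Therefore $\bar{f}=\varphi^{q}$ for some $\varphi\in R$. The $q$th power map of~$R$ is injective, so~$\varphi$
is a non constant invariant of~$\GL_{g}(\Fp)$. Dickson's theorem gives $d\geq q\,(p^{g}-p^{g-1})$.
\end{proof}
\end{para}

\goodbreak
\section{Twisting of tuples}
\label{TwistSect}

\begin{para}
\label{StableDef}
{\bf Definition.}
Let~$C$ be a closed subset of $G\times G$. A subset $\Omega\subseteq G(F)^{2g}$ is called {\it $C$-stable} if

\smallbreak

\begin{itemize}
\item[{\bf (T1)}]
$\rho\circ\theta\in\Omega$ for all $\rho\in\Omega$ and $\theta\in\Aut (\Phi ,w)$; and

\smallbreak

\item[{\bf (T2)}]
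if $(a_{1},b_{1},a_{2},\ldots ,b_{g})\in\Omega$ and $(b_{1},u)\in C(F)$, then
$(a_{1}u,b_{1},a_{2},\ldots ,b_{g})\in\Omega$.
\end{itemize}

\smallbreak

\noindent
We write $(b,u)$ for the coordinates of $G\times G$ and $\beta ,\eta$ for their hyperplane classes. We say
that~$C$ {\it carries} $\kappa\in\Fp [\beta ,\eta ]$ if $\kappa\cap [G\times G]$ is supported on~$C$. For
$2\leq e\leq N$ a {\it polynomial of rank~$e$} is one of the form
\begin{equation}
\label{RankEq}
\kappa\, =\,\sum_{i=0}^{N-e}s_{i}\,\beta^{i}\,\eta^{N-e-i}\, ,\qquad s_{i}\in\Fp\, ,\quad s_{0}=1\, .
\end{equation}
\end{para}

\begin{para}
\label{ClassesExpl}
{\bf Examples.}
(i)~Let~$\Clin$ be the set of pairs $(b,u)$ such that $1,b,u$ are linearly dependent. This is the set where the
natural morphism
$$
\OO (-1,0)\oplus\OO (0,-1)\,\too\,\OO\otimes_{F}(D/F)
$$
has rank at most one. By~{\bf (S3)} it carries the part of degree $N-2$ of $(1-\beta )^{-1}(1-\eta )^{-1}$.
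This is the polynomial of rank~$2$ in which all~$s_{i}$ are equal to~$1$.

\medbreak

(ii)~Let~$D$ be central of degree $n\geq 2$, so that $N=n^{2}$. Let~$\Ccom$ be the set of pairs $(b,u)$ whose
representatives commute in the algebra. It is closed and contains~$\Clin$. We claim that it carries a
polynomial of rank~$n$.

\smallbreak

The elements $1,b,\ldots ,b^{n-1}$ are linearly independent on a dense open subset $U\subseteq G$. Their span
defines a $\PP^{n-1}$-bundle inside $U\times\PP (D)$. Its closure~$X$ in $\PP (D)\times\PP (D)$ has codimension
$N-n$, and so has class $\sum s_{i}\beta^{i}\eta^{N-n-i}$ for some integers~$s_{i}$. The generic fiber of~$X$
over the first factor is a linear subspace, which shows that $s_{0}=1$. Since $X\cap (G\times G)$ is contained
in~$\Ccom$ the claim follows. We will not need the values of the other coefficients.
\end{para}

\begin{para}
\label{IdealOfSetSubSect}
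{\bf The ideal of a stable set.}
Let~$\Omega$ be a non empty $C$-stable subset of~$G(F)^{2g}$. A {\it family in~$\Omega$} is a closed subset
$Y\subseteq G^{2g}\times G^{r}$, for some $r\geq 0$, such that the projection to~$G^{2g}$ maps~$Y(F)$
into~$\Omega$. We define
$$
I_{\Omega}\, :=\;\big\{\, f\in S\;\big|\; f\in I(Y)\mbox{ for every family $Y$ in~$\Omega$}\,\big\}\, .
$$
This is a homogeneous ideal of~$S$. It does not contain~$1$, because a single point of~$\Omega$ is a family
in~$\Omega$. By~{\bf (T1)} the group $\Aut (\Phi ,w)$, acting on the factor~$G^{2g}$, permutes the families
in~$\Omega$. Hence~$I_{\Omega}$ is stable under~$\Sp (H)$ by Section~\ref{WordsSubSect}.

\smallbreak

The next lemma translates~{\bf (T2)} into a property of this ideal.
\end{para}

\begin{para}
\label{TwistLem}
{\bf Lemma.}
{\it
Let~$\Omega$ be $C$-stable and non empty, and assume that~$C$ carries the polynomial~(\ref{RankEq}) of
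rank~$e$. Then we have
$$
\sum_{i=0}^{N-e}s_{i}\,\beta_{1}^{i}\, f_{m+i}\;\in\; I_{\Omega}
$$
for all $f\in I_{\Omega}$ and all $0<m<e$.
}

\begin{proof}
Let $Y\subseteq G^{2g}\times G^{r}$ be a family in~$\Omega$, and let $z\in\Ch (Y)$. We denote the last
coordinate of $Y\times G$ by~$u$ and its hyperplane class by~$\eta$. Let $W\subseteq Y\times G$ be the inverse
image of~$C$ under the morphism $(b_{1},u):Y\times G\too G\times G$.

\smallbreak

Let~$\phi$ be the automorphism of $G^{2g}\times G^{r}\times G$ which replaces~$a_{1}$ by~$a_{1}u$ and leaves all
other coordinates, including~$u$, unchanged. By~{\bf (T2)} the closed set~$\phi (W)$ is a family in~$\Omega$,
and so $f\in I(\phi (W))$. Pull-back along~$\phi$ maps~$\alpha_{1}$ to $\alpha_{1}+\eta$ and fixes the other
hyperplane classes. Therefore
$$
\phi^{\ast}(f)\, =\,\sum_{l\geq 0}f_{l}\,\eta^{l}\;\in\; I(W)\, .
$$
By~{\bf (S2)} the class $\kappa (\beta_{1},\eta )\cap (z\times [G])$ is supported on~$W$. Since~$I(W)$ is an
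ideal we get
$$
\deg\Big(\,\eta^{e-1-m}\cdot\phi^{\ast}(f)\cdot\kappa (\beta_{1},\eta )\,\cap\, (z\times [G])\,\Big)\; =\; 0\, .
$$
The coefficient of~$\eta^{N-1}$ in the polynomial $\eta^{e-1-m}\phi^{\ast}(f)\,\kappa (\beta_{1},\eta )$ is
$\sum_{i}s_{i}\beta_{1}^{i}f_{m+i}$. So by~(\ref{FubiniEq}) the last equation says that
$\deg\big((\sum_{i}s_{i}\beta_{1}^{i}f_{m+i})\cap z\big)=0$. As~$Y$ and~$z$ were arbitrary, the lemma follows.
\end{proof}
\end{para}

\begin{para}
\label{DegenerationThm}
{\bf Theorem.}
{\it
Let $C\subseteq G\times G$ be a closed subset which contains~$\Clin$ and carries a polynomial of rank~$e$.
Let~$q$ be the smallest power of~$p$ with $q\geq e$, and assume that
$$
N\,\leq\, q\,(p^{g}-p^{g-1})\, .
$$
Then every non empty $C$-stable subset of~$G(F)^{2g}$ contains a tuple with $b_{1}=1$.
}

\begin{proof}
Suppose that~$\Omega$ is non empty and $C$-stable but contains no such tuple, and set $I:=I_{\Omega}$.

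\smallbreak

The point $1\in G$ is the common zero set of $N-1$ sections of~$\OO (1)$. If~$Y$ is a family in~$\Omega$ and
$z\in\Ch (Y)$, then by~{\bf (S1)} the class $\beta_{1}^{N-1}\cap z$ is supported on $Y\cap\{ b_{1}=1\}$. This
set has no rational point, and so
\begin{equation}
\label{HeightEq}
\beta_{1}^{N-1}\,\in\, I\, .
\end{equation}

We check the conditions of Proposition~\ref{IdealProp}. By Section~\ref{IdealOfSetSubSect} the ideal~$I$ is
homogeneous, proper and $\Sp (H)$-stable. Let $f\in I$. Condition~(b) holds by Lemma~\ref{TwistLem}, since
$s_{0}=1$. For~(a) we apply the same lemma with $m=1$ to the polynomial of rank~$2$ from
Example~\ref{ClassesExpl}~(i), which~$C$ carries because it contains~$\Clin$. This gives
$$
f'\, :=\;\sum_{i=0}^{N-2}\beta_{1}^{i}\, f_{i+1}\;\in\; I\, .
$$
Using~(\ref{TauEq}) and~(\ref{HeightEq}) we obtain
$$
\tau (f)-f\; =\;\beta_{1}\cdot\Big(\, f'\, +\,\beta_{1}^{N-1}\sum_{m\geq N}\beta_{1}^{m-N}f_{m}\,\Big)
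\;\in\; S_{+}I\, .
$$
Since $N-1<q\,(p^{g}-p^{g-1})$, Proposition~\ref{IdealProp} now shows that $\beta_{1}^{N-1}\notin I$. This
contradicts~(\ref{HeightEq}).
\end{proof}
\end{para}

\goodbreak
\section{The commutator width}
\label{WidthSect}

\begin{para}
\label{mainThm}
{\bf Theorem.}
{\it
Let~$p$ be a prime and $k\geq 1$.

\smallbreak

\begin{itemize}
\item[(i)]
If~$D$ is a central division algebra of degree~$p^{k}$ over a $p$-special field, then every element of
$[D^{\times},D^{\times}]$ is a product of~$k$ commutators.

\smallbreak

\item[(ii)]
There is a central division algebra~$D$ of degree~$p^{k}$ over a $p$-special field of characteristic zero,
and an element of $[D^{\times},D^{\times}]$ which is not a product of fewer than~$k$ commutators.
\end{itemize}
}

\medbreak

Part~(i) will follow directly from Theorem~\ref{DegenerationThm}. The next three subsections construct the
algebra for part~(ii).
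\end{para}

\begin{para}
\label{PairingSubSect}
{\bf The commutator pairing of a cocycle.}
Let $\Pi\simeq (\Z/p)^{k}$ be an elementary abelian group with basis $\sigma_{1},\ldots ,\sigma_{k}$. Let~$M$ be a
$\Pi$-module, written multiplicatively, and~$M_{\Pi}$ its group of coinvariants. A $2$-cocycle~$c$ of~$\Pi$ with
values in~$M$ defines an extension
$$
1\,\too\, M\,\too\,\EE_{c}\,\too\,\Pi\,\too\, 1\, .
$$
Its push-out along $M\too M_{\Pi}$ is a central extension. So taking commutators of lifts defines a homomorphism
$$
\varepsilon_{c}\, :\;\Lambda^{2}\Pi\,\too\, M_{\Pi}\, ,
$$
which is natural in~$M$ and depends only on the cohomology class of~$c$.

\smallbreak

Let $\zeta\in\C$ be a primitive root of unity of order~$p^{2}$. We let~$\Pi$ act on the rational function field
$L_{0}:=\C (y_{1},\ldots ,y_{k})$ by $\sigma_{i}(y_{i})=\zeta^{p}y_{i}$ and $\sigma_{i}(y_{j})=y_{j}$ for
$j\neq i$. The fixed field is $K_{0}:=\C (y_{1}^{p},\ldots ,y_{k}^{p})$.
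\end{para}

\begin{para}
\label{CocycleLem}
{\bf Lemma.}
{\it
There is a $p$-special field $K\supseteq K_{0}$, such that $L:=K\otimes_{K_{0}}L_{0}$ is a field, and a
$2$-cocycle~$c$ of~$\Pi$ with values in~$L^{\times}$ for which~$\varepsilon_{c}$ is injective.
}

\begin{proof}
We first show that for each $0\neq\lambda\in\Lambda^{2}\Pi$ there is a cocycle~$c_{0}$ with values
in~$L_{0}^{\times}$ and $\varepsilon_{c_{0}}(\lambda )\neq 1$. Choose $i<j$ such that the
coefficient~$\lambda_{ij}$ of $\sigma_{i}\wedge\sigma_{j}$ in~$\lambda$ is not zero. Consider the symbol algebra
of degree~$p^{2}$ over~$K_{0}$ with generators $X,Y$ and relations
$$
X^{p^{2}}=y_{i}^{p}\, ,\qquad Y^{p^{2}}=y_{j}^{p}\, ,\qquad YX=\zeta XY\, .
$$
The elements~$X^{p}$ and~$Y^{p}$ generate a maximal subfield, which we identify with $K_{0}(y_{i},y_{j})$.
Conjugation by~$Y$ and by~$X^{-1}$ induces~$\sigma_{i}$ and~$\sigma_{j}$ on it, and $[Y,X^{-1}]=\zeta^{-1}$.
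Let~$c_{0}$ be the inflation to~$\Pi$ of the cocycle of this crossed product. Then
$\varepsilon_{c_{0}}(\lambda )$ is the class of~$\zeta^{-\lambda_{ij}}$. The leading coefficient with respect to a
monomial order defines a $\Pi$-invariant homomorphism $L_{0}^{\times}\too\C^{\times}/\langle\zeta^{p}\rangle$,
under which~$\zeta$ has order~$p$. So $\varepsilon_{c_{0}}(\lambda )\neq 1$.

\smallbreak

Now let~$T$ be the group scheme over~$K_{0}$ whose points in a $K_{0}$-algebra~$R$ are the $2$-cocycles of~$\Pi$
with values in $(R\otimes_{K_{0}}L_{0})^{\times}$. If~$R$ is an $L_{0}$-algebra this module is coinduced, and
every cocycle is a coboundary. Hence~$T$ is a quotient of the torus of $1$-cochains, and so is a torus. Let
$K_{1}:=K_{0}(T)$ and $L_{1}:=L_{0}(T)$, and let~$c$ be the cocycle with values in~$L_{1}^{\times}$ given by the
generic point of~$T$.

\smallbreak

Given $\lambda\neq 0$, take $c_{0}\in T(K_{0})$ as above. A regular system of parameters $v_{1},\ldots ,v_{r}$
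of~$T$ at~$c_{0}$ gives a $\Pi$-equivariant embedding of~$L_{1}$ in $L_{0}((v_{1}))\cdots ((v_{r}))$. Taking leading
coefficients we get a $\Pi$-equivariant homomorphism $L_{1}^{\times}\too L_{0}^{\times}$. It maps a function which
is regular and invertible at~$c_{0}$ to its value there, and so maps~$c$ to~$c_{0}$. It follows that
$\varepsilon_{c}(\lambda )\neq 1$ in~$(L_{1}^{\times})_{\Pi}$.

\smallbreak

Finally let~$K$ be a $p$-special closure of~$K_{1}$. Then~$L$ is a field, since $[L_{1}:K_{1}]=p^{k}$. Suppose
that $\varepsilon_{c}(\lambda )$ becomes trivial in~$(L^{\times})_{\Pi}$. Then it becomes trivial already over a
finite extension $K_{2}\supseteq K_{1}$ of degree~$d$ prime to~$p$. The norm from $K_{2}\otimes_{K_{1}}L_{1}$
to~$L_{1}$ is $\Pi$-equivariant, so $\varepsilon_{c}(d\lambda )=1$ in~$(L_{1}^{\times})_{\Pi}$, and therefore
$\lambda =0$.
\end{proof}
\end{para}

\begin{para}
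\label{SeriesSubSect}
{\bf A division algebra of series.}
Let $K$, $L$ and~$c$ be as in the lemma. We may assume that~$c$ is normalized. Let $\Gamma:=\Z_{(p)}^{k}$ with the
lexicographic order, and identify $\Gamma/p\Gamma$ with~$\Pi$. We write~$\bar{\gamma}$ for the class of
$\gamma\in\Gamma$. Let~$D$ be the ring of formal series $\sum_{\gamma\in\Gamma}\ell_{\gamma}t_{\gamma}$ with
coefficients in~$L$ and well ordered support, multiplied according to the rules
$$
t_{\gamma}\,\ell\, =\,\bar{\gamma}(\ell )\, t_{\gamma}\qquad\mbox{and}\qquad
t_{\gamma}\, t_{\delta}\, =\, c(\bar{\gamma},\bar{\delta})\, t_{\gamma +\delta}\, .
$$
This is a division ring by the theorem of Mal'cev and Neumann~\cite{Ne49}. Its center~$F$ consists of the series
with coefficients in~$K$ and support in~$p\Gamma$. We have $\dim_{F}D=[L:K]\cdot [\Gamma :p\Gamma ]=p^{2k}$, so~$D$
has degree~$p^{k}$.

\smallbreak

The field~$F$ is henselian with residue field~$K$ of characteristic zero. Hence the degree of a finite extension
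of~$F$ is the product of its residue degree and its ramification index. The first is a power of~$p$ since~$K$ is
$p$-special, and the second is one since the value group~$p\Gamma$ is divisible by all other primes. Thus~$F$ is
$p$-special.

\smallbreak

The leading term of a series defines a homomorphism from~$D^{\times}$ to the group of
monomials~$\ell\, t_{\gamma}$, $\ell\in L^{\times}$. The quotient of this group by the central subgroup
$\{ t_{\gamma}\,|\,\gamma\in p\Gamma\}$ is~$\EE_{c}$. We get a homomorphism
$$
\pi\, :\; D^{\times}\,\too\,\EE_{c}\, ,
$$
which is the identity on~$L^{\times}$.
\end{para}

\begin{para}
\label{PfmainThmSubSect}
{\bf Proof of Theorem~\ref{mainThm}.}
(i)~Let~$F$ be the center of~$D$, and let~$x$ be a product of $g>k$ commutators. It is enough to show that~$x$ is a
product of $g-1$ commutators.

\smallbreak

A commutator does not change if its entries are multiplied by elements of~$F^{\times}$. So the solutions
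of~(\ref{MainEq}) define a non empty subset~$\Omega$ of~$G(F)^{2g}$. It satisfies~{\bf (T1)} because
$\Aut (\Phi ,w)$ fixes~$w$. It satisfies~{\bf (T2)} for $C=\Ccom$ because $[a_{1}u,b_{1}]=[a_{1},b_{1}]$ whenever~$u$
commutes with~$b_{1}$. By Example~\ref{ClassesExpl}~(ii) we can take $e=q=p^{k}$ in Theorem~\ref{DegenerationThm},
and since $g-1\geq k$ we have
$$
N\, =\, p^{2k}\,\leq\, p^{k}\,(p^{g}-p^{g-1})\, .
$$
Hence~(\ref{MainEq}) has a solution with $b_{1}\in F^{\times}$. In this solution the first commutator is trivial.

\medbreak

(ii)~Let~$D$ be the algebra of Section~\ref{SeriesSubSect}. Choose $\gamma_{i}\in\Gamma$ with
$\bar{\gamma}_{i}=\sigma_{i}$, and set
$$
u\, :=\; 1+y_{1}+\ldots +y_{k}\, ,\qquad
x\, :=\;\prod_{i=1}^{k}\, [t_{\gamma_{i}},u]\; =\;\prod_{i=1}^{k}\frac{\sigma_{i}(u)}{u}\;\in\; L^{\times}\, .
$$
Suppose that $x=[a_{1},b_{1}]\cdots [a_{g},b_{g}]$ in~$D^{\times}$. Applying~$\pi$ we get the equation
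\begin{equation}
\label{LeadingEq}
x\, =\, [\pi (a_{1}),\pi (b_{1})]\cdots [\pi (a_{g}),\pi (b_{g})]
\end{equation}
in~$\EE_{c}$. Let $\bar{a}_{j},\bar{b}_{j}$ be the images of $\pi (a_{j}),\pi (b_{j})$ in~$\Pi$.

\medbreak

\noindent
{\bf Claim.}
{\it The elements $\bar{a}_{j},\bar{b}_{j}$ generate~$\Pi$, and $\sum_{j}\bar{a}_{j}\wedge\bar{b}_{j}=0$
in~$\Lambda^{2}\Pi$.}

\medbreak

By~(\ref{LeadingEq}) the homomorphism~$\varepsilon_{c}$ maps $\sum_{j}\bar{a}_{j}\wedge\bar{b}_{j}$ to the class
of~$x$ in~$(L^{\times})_{\Pi}$. This class is trivial by the definition of~$x$. Since~$\varepsilon_{c}$ is
injective, the second assertion follows.

\smallbreak

For the first, let~$\Pi'$ be the subgroup generated by the $\bar{a}_{j},\bar{b}_{j}$, and let~$\EE'$ be its inverse
image in~$\EE_{c}$. The group theoretic transfer $\EE'\too L^{\times}$ is a homomorphism to an abelian group, and
on~$L^{\times}$ it is given by $\ell\mapsto\prod_{\sigma\in\Pi'}\sigma (\ell )$. By~(\ref{LeadingEq}) it
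kills~$x$, that is,
$$
\prod_{\sigma\in\Pi'}\;\prod_{i=1}^{k}\,\frac{\sigma\sigma_{i}(u)}{\sigma (u)}\; =\; 1\, .
$$
The $p^{k}$ conjugates of~$u$ are pairwise non associate irreducible elements of $\C [y_{1},\ldots ,y_{k}]$. The
exponent of~$u$ on the left hand side is $\#\{ i\,|\,\sigma_{i}\in\Pi'\}-k$. It must vanish, so $\Pi'=\Pi$, and the
claim is proven.

\medbreak

By the claim the linear map
$$
\mathrm{Hom}(\Pi ,\Fp)\,\too\,\Fp^{2g}\, ,\quad
\chi\,\longmapsto\,\big(\chi (\bar{a}_{1}),\chi (\bar{b}_{1}),\ldots ,\chi (\bar{a}_{g}),\chi (\bar{b}_{g})\big)\, ,
$$
is injective, and its image is totally isotropic for the standard symplectic form. A totally isotropic subspace
has dimension at most~$g$, and so $k\leq g$.
\qed
\end{para}

\begin{para}
\label{mainCor}
{\bf Corollary.}
{\it
Let~$D$ be a central division algebra of degree $n>1$ over an arbitrary field~$F$, and let~$g$ be at least the
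largest exponent in the prime factorization of~$n$. For $x\in D^{\times}$ let~$V_{x}$ be the closed subscheme
of~$\GL_{1}(D)^{2g}$ defined by~(\ref{MainEq}). Then~$x$ lies in $[D^{\times},D^{\times}]$ if and only if~$V_{x}$
has a zero-cycle of degree one.
}

\medbreak

\noindent
The proof uses two results on matrices. By Thompson~\cite{Th61}, every element of~$\SL_{n}$ over an infinite
field is a commutator in~$\GL_{n}$. For the second let~$\Delta$ be a non commutative division algebra of finite
degree with $\cw (\Delta)\leq g$. Let $m\geq 2$, and let~$\El_{m}(\Delta)$ be the group generated by the elementary
matrices, which is the commutator subgroup of~$\GL_{m}(\Delta)$. Then every non central element
of~$\El_{m}(\Delta)$ is a product of~$g$ commutators in~$\GL_{m}(\Delta)$. This is due to Kursov and to
Egorchenkova and Gordeev, see~\cite{EG18} and~\cite{Gv20}.

\begin{proof}
If~$V_{x}$ has a closed point of degree~$d$, then by restriction and transfer the class of~$x$ in
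$\Kt_{1}(D)=D^{\times}/[D^{\times},D^{\times}]$ is killed by~$d$. So this class is trivial if~$V_{x}$ has a
zero-cycle of degree one.

\smallbreak

Conversely let $x\in [D^{\times},D^{\times}]$. The field~$F$ is infinite by Wedderburn's theorem. By Thompson's
theorem~$V_{x}$ has a point over a maximal subfield of~$D$, which has degree~$n$. It is therefore enough to find
a point of~$V_{x}$ over~$F^{(p)}$ for every prime~$p$ dividing~$n$.

\smallbreak

Write $n=p^{k}m$ with~$m$ prime to~$p$. Then $D\otimes_{F}F^{(p)}$ is the algebra of $m\times m$ matrices over a
central division algebra~$\Delta$ of degree~$p^{k}$, and $\cw (\Delta)\leq k\leq g$ by Theorem~\ref{mainThm}. This
settles the case $m=1$. By the result quoted above it also settles the case where $m\geq 2$ and $x\notin F$.

\smallbreak

Let finally $x\in F^{\times}$. Taking the reduced norm we get $x^{n}=1$, and taking the Dieudonn\'e determinant
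we get $x^{m}\in [\Delta^{\times},\Delta^{\times}]$. Write $x=x'x''$ in~$F^{\times}$, where~$x'$ has $p$-power order
and $(x'')^{m}=1$. Then~$x'$ is a power of~$x^{m}$, and so $x'=[a_{1},b_{1}]\cdots [a_{g},b_{g}]$ with
$a_{i},b_{i}\in\Delta^{\times}$. The scalar matrix~$x''$ is the commutator $[X,Y]$ of the diagonal matrix~$X$ with
entries $1,x'',\ldots ,(x'')^{m-1}$ and a cyclic permutation matrix~$Y$. Since~$X$ and~$Y$ centralize~$\Delta$, we
have $x=[Xa_{1},Yb_{1}]\,[a_{2},b_{2}]\cdots [a_{g},b_{g}]$.
\end{proof}
\end{para}

\begin{para}
\label{mainRem}
{\bf Remarks.}
\begin{itemize}
\item[(i)]
Over a $p$-special field a variety with a zero-cycle of degree one has a rational point. So by
Theorem~\ref{mainThm}~(ii) the bound on~$g$ in the corollary cannot be lowered when~$n$ is a prime power.

\smallbreak

\item[(ii)]
For $m\geq 3$ Egorchenkova and Gordeev~\cite{EG18} show that the~$g$ commutators in their theorem can be taken
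in~$\El_{m}(\Delta)$ itself. Hence if~$\Delta$ has degree $p^{k}>1$ over a $p$-special field, then every element
of the quotient of~$\El_{m}(\Delta)$ by its center, which is a simple group, is a product of~$k$ commutators.

\smallbreak

\item[(iii)]
We do not know whether the zero-cycle in the corollary can be replaced by a rational point, even after
multiplying~$g$ by a constant. This is the following question:

\smallbreak

\noindent
{\it
Is there a constant~$c$ with $\cw (D)\leq c\log n$ for all central division algebras~$D$ of degree~$n$ over
all fields?
}
\end{itemize}
\end{para}

\goodbreak
\section{Symbols in $\Kt_{2}$ of a finite field extension}
\label{K2Sect}

\begin{para}
\label{RelSymbolsSubSect}
{\bf Relative symbols.}
Let $E\supset F$ be a finite field extension. The group~$\Kt_{2}(E)$ is generated by symbols $\{ a,b\}$ with
$a,b\in E^{\times}$. These are bimultiplicative and satisfy $\{ 1-c,c\}=0$ for $c\neq 0,1$, and hence also
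$\{ a,b\}=-\{ b,a\}$ and $\{ a,a\}=\{ -1,a\}$.

\smallbreak

We denote by~$Q$ the quotient of~$\Kt_{2}(E)$ by the subgroup generated by all symbols with an entry
in~$F^{\times}$. In~$Q$ the symbol is an alternating bimultiplicative function on~$E^{\times}/F^{\times}$. Moreover
\begin{equation}
\label{SteinbergEq}
\{ u,b\}\, =\, 0\;\mbox{ in~$Q$}\quad\mbox{if $1,b,u$ are linearly dependent over~$F$.}
\end{equation}
This is clear if one of $b$, $u$, $u/b$ lies in~$F$. Otherwise $u=s+tb$ with $s,t\in F^{\times}$. Setting
$c:=-tb/s$ we have $u=s(1-c)$, and so $\{ u,b\}=\{ 1-c,c\}=0$ in~$Q$.

\smallbreak

Relation~(\ref{SteinbergEq}) takes the place of the identity $[a_{1}u,b_{1}]=[a_{1},b_{1}]$ used in
Section~\ref{PfmainThmSubSect}.
\end{para}

\begin{para}
\label{K2Thm}
{\bf Theorem.}
{\it
Let~$F$ be a $p$-special field and $E\supset F$ a field extension of degree~$p^{k}$, $k\geq 1$. Then every element
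of~$\Kt_{2}(E)$ is a sum of $k-1$ symbols modulo the subgroup generated by the symbols with an entry
in~$F^{\times}$.
}

\begin{proof}
Let $\xi\in Q$ be a sum of $g\geq k$ symbols. We show that it is a sum of $g-1$ symbols. We apply
Section~\ref{TwistSect} to the division algebra $D=E$ and to the non empty set~$\Omega$ of all tuples in
$(E^{\times}/F^{\times})^{2g}$ with
$$
\{ a_{1},b_{1}\}+\ldots +\{ a_{g},b_{g}\}\, =\,\xi\quad\mbox{in~$Q$.}
$$
This set satisfies~{\bf (T1)}, since the symbol is alternating and $\Aut (\Phi ,w)$ fixes
$\sum A_{i}\wedge B_{i}\in\Lambda^{2}\Phi^{\mathrm{ab}}$. By~(\ref{SteinbergEq}) it satisfies~{\bf (T2)} for
$C=\Clin$. By Example~\ref{ClassesExpl}~(i) we can take $e=2$ and $q=p$ in Theorem~\ref{DegenerationThm}, and we
have $N=p^{k}\leq p\,(p^{g}-p^{g-1})$. Hence~$\Omega$ contains a tuple with $b_{1}\in F^{\times}$, and for this tuple
the first symbol vanishes in~$Q$.
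\end{proof}
\end{para}

\end{document}
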